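\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\jap}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\title[A Contraction Proof of Spectral Barron Regularity]{A Contraction Proof of Spectral Barron Regularity for Static Schr\"odinger Equations on $\mathbb{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spectral Barron regularity is a way to certify that the solution of a high-dimensional PDE is well approximated by two-layer neural networks. Chen, Lu, Lu, and Zhou proved that $-\Delta+V$ is an isomorphism from $\mathcal{B}^{s+2}(\bR^d)$ onto $\mathcal{B}^{s}(\bR^d)$ when $s\geq0$ and $V\geq 0$ is a positive constant plus an element of $\mathcal{B}^s(\bR^d)$. We give a short proof of this theorem in full. After a shift of the potential, the equation is a fixed-point problem for a strict contraction, provided that a multiple of the supremum norm is added to the Barron norm. The proof needs no compactness criterion, no Fredholm theory, and no separate uniqueness argument.
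\end{abstract}

\maketitle

\section{Introduction}

The analysis of neural network methods for high-dimensional partial differential equations relies on function classes that networks approximate efficiently. The basic example goes back to Barron \cite{Barron93}: if the Fourier transform of a function has a finite first absolute moment, then two-layer networks with $n$ neurons approximate it on bounded sets with $L^2$ error $O(n^{-1/2})$, in every dimension. Moments of other orders define the spectral Barron spaces $\calB^s(\bR^d)$.

To use such results for a PDE, one has to know that its solution belongs to these spaces. For the static Schr\"odinger equation
\begin{equation}\label{eq:schrodinger}
	-\Delta u+Vu=f\quad\text{in }\bR^d,
\end{equation}
this was proved by Chen, Lu, Lu, and Zhou \cite{CLLZ}, for non-negative potentials of arbitrary size. They show that an integral operator is compact by checking the Kolmogorov--Riesz conditions, exclude bounded solutions of the homogeneous equation by a maximum principle and a growth estimate for spherical means, and apply the Fredholm alternative. For small perturbations of a positive constant potential, a geometric series does all of this at once. This raises a question:

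\emph{Does a geometric series also solve \eqref{eq:schrodinger} in spectral Barron spaces when the potential is large?}

We show that it does. For a large constant $\lambda$, the operator $(\lambda-\Delta)^{-1}(\lambda-V)$ contracts the supremum norm, because its kernel is non-negative and has mass bounded away from one. It also contracts the Barron norm, up to an error controlled by the supremum norm. It therefore contracts a weighted sum of the two. Existence, uniqueness, and the regularity estimate of \cite{CLLZ} follow together (Theorem~\ref{thm:main}), as does the geometric convergence of an explicit iteration (Theorem~\ref{thm:iteration}). The proof uses only elementary properties of the Fourier transform and the contraction principle.

\subsection{Related works}
The Fredholm approach to Barron regularity was introduced on the cube in \cite{LLW} and carried to the whole space in \cite{CLLZ}. It has since been extended to drift terms by Feng and Lu \cite{FL}, to potentials in $\calB^s$ with $s>-1$ by Ming and Yu \cite{MY}, and to variable leading coefficients by Chen, Huang, Yang, and Zhou \cite{CHYZ}. The last paper also has contraction arguments and explicit constants under smallness assumptions. For large potentials it uses the Kolmogorov--Riesz theorem, the Fredholm alternative, and the weak maximum principle. Choulli, Lu, and Takase \cite{CLT} study the functional analysis of spectral Barron spaces and Schr\"odinger equations in them. All the proofs of Theorem~\ref{thm:main} that we know of pass through compactness.

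Closest in spirit to our argument is the work of Yserentant \cite{Yserentant} on electronic wave functions, extended in \cite{MY}. There a Neumann series recovers the high frequencies of a given $H^1$ eigenfunction, and its $L^2$ norm controls the low frequencies. Here the solution is not given in advance and need not be square integrable, so we use the supremum norm instead. The frequency splitting in Proposition~\ref{prop:barron} is of the same kind as in \cite{Yserentant} and in the compact embedding theorem of \cite{CLT}.

The other ingredients are classical. Adding $\lambda u$ to both sides of an elliptic equation to get an order-preserving iteration is standard, see \cite{Sattinger}. Inequalities of the form \eqref{eq:barron}, with one strong and one weak norm, go back to Doeblin and Fortet \cite{DF} and are also named after Lasota and Yorke \cite{LY}. Tuning a norm so that two estimates give a one-step contraction is familiar from the theory of Markov chains, see \cite{HM}. Our contribution is the observation that these devices together settle \eqref{eq:schrodinger}.

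\subsection{Notations}
We write $\jap{\xi}=(1+|\xi|^2)^{1/2}$, and $\norm{\cdot}_\infty$ is the supremum norm on $\bR^d$. The Fourier transform is normalized as in \cite{CLLZ}:
\begin{equation}\label{eq:fourier}
	\hat g(\xi)=\frac{1}{(2\pi)^d}\int_{\bR^d}g(x)e^{-ix^\top\xi}dx,\qquad g(x)=\int_{\bR^d}\hat g(\xi)e^{ix^\top\xi}d\xi,
\end{equation}
with the usual extension to tempered distributions. In particular, $\widehat{gh}=\hat g*\hat h$ whenever $\hat g,\hat h\in L^1(\bR^d)$.

\section{Main results}

The model for our proof is the classical construction of bounded solutions. If $0<V_{\min}\leq V\leq\lambda$, then $u\mapsto(\lambda-\Delta)^{-1}((\lambda-V)u+f)$ is a contraction of $L^\infty(\bR^d)$ with ratio $1-V_{\min}/\lambda$. Two points need attention in our setting. The potential may vanish, and pointwise bounds on $\lambda-V$ do not control its action on the following spaces.

\begin{definition}
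For $s\geq0$, the spectral Barron space $\calB^s=\calB^s(\bR^d)$ consists of the functions $g:\bR^d\to\bR$ with $\hat g\in L^1(\bR^d)$ and
\begin{equation*}
	\norm{g}_{\calB^s}:=\int_{\bR^d}|\hat g(\xi)|\jap{\xi}^sd\xi<\infty.
\end{equation*}
\end{definition}

This is a Banach space, since the Fourier transform identifies it with the closed real subspace of $L^1(\jap{\xi}^sd\xi)$ on which $h(-\xi)=\overline{h(\xi)}$. Our hypotheses are exactly those of \cite{CLLZ}.

\begin{assumption}\label{assump}
The potential satisfies
\begin{itemize}
	\item[(i)] $V\geq0$ on $\bR^d$;
	\item[(ii)] $V=\alpha+W$ for some constant $\alpha>0$ and some $W\in\calB^s$.
\end{itemize}
\end{assumption}

\begin{theorem}[{\cite[Theorem 2.3]{CLLZ}}]\label{thm:main}
Let $s\geq0$ and let $V$ satisfy Assumption~\ref{assump}. There is a constant $C=C(V,d,s)$ such that, for every $f\in\calB^s$, equation \eqref{eq:schrodinger} has exactly one solution $u^*\in\calB^{s+2}$, and
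\begin{equation}\label{eq:estimate}
	\norm{u^*}_{\calB^{s+2}}\leq C\norm{f}_{\calB^s}.
\end{equation}
\end{theorem}

The same proof shows that $u^*$ is the limit of a sequence of constant-coefficient problems. For the rest of the paper we fix
\begin{equation}\label{eq:lambda}
	\lambda=1+\alpha+2^{s/2}\norm{W}_{\calB^s}.
\end{equation}

\begin{theorem}\label{thm:iteration}
In the setting of Theorem~\ref{thm:main}, let $u_0=0$ and define $u_n\in\calB^{s+2}$ by $(\lambda-\Delta)u_{n}=(\lambda-V)u_{n-1}+f$. Then
\begin{equation*}
	\norm{u_n-u^*}_{\calB^{s+2}}\leq C\left(1-\frac{\delta}{2}\right)^{n-1}\norm{f}_{\calB^s},\qquad n\geq1,
\end{equation*}
where $\delta\in(0,1)$ is the infimum of $(\lambda-\Delta)^{-1}V$ and $C$ is given by \eqref{eq:C} below.
\end{theorem}

\begin{remark}
The network approximation bound in \cite[Theorem 2.4]{CLLZ} is deduced there from \eqref{eq:estimate}, and that deduction is unchanged. As in \cite{CLLZ}, the constant $C$ may depend on the dimension.
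\end{remark}

\section{Proofs}

Throughout this section $s\geq0$ and Assumption~\ref{assump} holds. Let
\begin{equation*}
	G(x)=\int_0^\infty e^{-\lambda t}(4\pi t)^{-d/2}e^{-|x|^2/(4t)}dt
\end{equation*}
be the kernel of $(\lambda-\Delta)^{-1}$. We will solve \eqref{eq:schrodinger} in the form
\begin{equation}\label{eq:fixed}
	u=\calT u+G*f,\qquad\text{where}\quad \calT u=G*\big((\lambda-V)u\big).
\end{equation}

\subsection{Preliminary lemmas}
The following facts are standard. We prove them to keep the paper self-contained.

\begin{lemma}\label{lem:space}
Let $g,h\in\calB^s$.
\begin{itemize}
	\item[(i)] $g$ is continuous, tends to $0$ at infinity, and $\norm{g}_\infty\leq\norm{g}_{\calB^s}$.
	\item[(ii)] $\norm{gh}_{\calB^s}\leq2^{s/2}\norm{g}_{\calB^s}\norm{h}_{\calB^s}$.
	\item[(iii)] $g$ is a limit in $\calB^s$ of real-valued Schwartz functions.
\end{itemize}
\end{lemma}

\begin{proof}
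Part (i) follows from \eqref{eq:fourier} and the Riemann--Lebesgue lemma. Part (ii) follows from $\widehat{gh}=\hat g*\hat h$ and $\jap{\xi+\eta}^2\leq2\jap{\xi}^2\jap{\eta}^2$. For (iii), approximate $\hat g$ in $L^1(\jap{\xi}^sd\xi)$ by functions in $C_c^\infty(\bR^d)$, invert the Fourier transform, and take real parts, which does not increase the error.
\end{proof}

\begin{lemma}\label{lem:kernel}
The kernel $G$ is strictly positive and $\int_{\bR^d} G=1/\lambda$. For $g\in\calB^s$ we have $\widehat{G*g}=\hat g/(\lambda+|\xi|^2)$, and hence
\begin{equation*}
	\norm{G*g}_{\calB^s}\leq\frac1\lambda\norm{g}_{\calB^s},\qquad\norm{G*g}_{\calB^{s+2}}\leq\norm{g}_{\calB^s}.
\end{equation*}
\end{lemma}

\begin{proof}
Positivity is clear. The Fourier transform of the Gaussian gives
\begin{equation*}
	\int_{\bR^d}G(y)e^{-iy^\top\xi}dy=\int_0^\infty e^{-(\lambda+|\xi|^2)t}dt=\frac1{\lambda+|\xi|^2}.
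\end{equation*}
This yields $\int G=1/\lambda$ and, by \eqref{eq:fourier} and Fubini's theorem, the formula for $\widehat{G*g}$. The two bounds follow because $\lambda\geq1$.
\end{proof}

By \eqref{eq:lambda} and Lemma~\ref{lem:space},
\begin{equation}\label{eq:shift}
	V\leq\lambda\qquad\text{and}\qquad\norm{(\lambda-V)u}_{\calB^s}\leq2\lambda\norm{u}_{\calB^s}.
\end{equation}
Thus $\calT$ maps $\calB^s$ into $\calB^{s+2}\subset\calB^s$. For $u,f\in\calB^s$, both \eqref{eq:fixed} and \eqref{eq:schrodinger} (in the sense of distributions) say that $(\lambda+|\xi|^2)\hat u$ is the Fourier transform of $(\lambda-V)u+f$. So the two equations are equivalent.

\subsection{Two estimates for $\calT$}
The first estimate uses the sign of $V$. Although $V$ may vanish, its average $G*V$ stays away from zero.

\begin{proposition}\label{prop:sup}
The number $\delta:=\inf_{\bR^d}G*V$ satisfies $0<\delta\leq\alpha/\lambda$, and
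\begin{equation}\label{eq:sup}
	\norm{\calT u}_\infty\leq(1-\delta)\norm{u}_\infty,\qquad u\in\calB^s.
\end{equation}
\end{proposition}

\begin{proof}
Since $G*W\in\calB^s$, the function $G*V=\alpha/\lambda+G*W$ is continuous and tends to $\alpha/\lambda$ at infinity. It is positive at every point, because $G>0$ and $V$ is continuous, non-negative, and not identically zero. Hence $0<\delta\leq\alpha/\lambda$. As $\lambda-V\geq0$,
\begin{equation*}
	|\calT u|\leq\norm{u}_\infty\,G*(\lambda-V)=\norm{u}_\infty(1-G*V)\leq(1-\delta)\norm{u}_\infty.\qedhere
\end{equation*}
\end{proof}

The second estimate uses that $W$ is close to an integrable function.

\begin{proposition}\label{prop:barron}
There is a constant $K=K(V,d,s)\geq0$ such that
\begin{equation}\label{eq:barron}
	\norm{\calT u}_{\calB^s}\leq\left(1-\frac{\alpha}{2\lambda}\right)\norm{u}_{\calB^s}+K\norm{u}_\infty,\qquad u\in\calB^s.
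\end{equation}
\end{proposition}

\begin{proof}
Choose a real Schwartz function $\varphi$ with $2^{s/2}\norm{W-\varphi}_{\calB^s}\leq\alpha/4$, and then $R>0$ with $2^{s/2}\norm{\varphi}_{\calB^s}/R^2\leq\alpha/(4\lambda)$. Write
\begin{equation*}
	\calT u=G*\big((\lambda-\alpha)u-(W-\varphi)u\big)-G*(\varphi u).
\end{equation*}
By Lemmas~\ref{lem:space} and~\ref{lem:kernel}, the first term has $\calB^s$ norm at most $(1-\frac{3\alpha}{4\lambda})\norm{u}_{\calB^s}$. For the second term, use $|\widehat{\varphi u}|\leq\norm{\varphi}_{L^1}\norm{u}_\infty$ when $|\xi|\leq R$, and $\lambda+|\xi|^2\geq R^2$ when $|\xi|>R$:
\begin{equation*}
	\norm{G*(\varphi u)}_{\calB^s}=\int_{\bR^d}\frac{|\widehat{\varphi u}(\xi)|\jap{\xi}^s}{\lambda+|\xi|^2}d\xi\leq K\norm{u}_\infty+\frac{\norm{\varphi u}_{\calB^s}}{R^2}\leq K\norm{u}_\infty+\frac{\alpha}{4\lambda}\norm{u}_{\calB^s},
\end{equation*}
where $K=\lambda^{-1}\norm{\varphi}_{L^1}\int_{|\xi|\leq R}\jap{\xi}^sd\xi$. Adding the two bounds gives \eqref{eq:barron}.
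\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Equip $\calB^s$ with the norm
\begin{equation*}
	\norm{u}_*=\norm{u}_{\calB^s}+\frac{2K}{\delta}\norm{u}_\infty.
\end{equation*}
It is equivalent to the usual one, since $\norm{u}_{\calB^s}\leq\norm{u}_*\leq(1+2K/\delta)\norm{u}_{\calB^s}$. By \eqref{eq:sup}, \eqref{eq:barron}, and $\delta\leq\alpha/\lambda$,
\begin{equation}\label{eq:contraction}
	\norm{\calT u}_*\leq\left(1-\frac\delta2\right)\norm{u}_{\calB^s}+\left(K+\frac{2K}{\delta}(1-\delta)\right)\norm{u}_\infty=\left(1-\frac\delta2\right)\norm{u}_*.
\end{equation}
So \eqref{eq:fixed}, and hence \eqref{eq:schrodinger}, has exactly one solution in $\calB^s$, namely $u^*=\sum_{k\geq0}\calT^k(G*f)$, and
\begin{equation}\label{eq:ustar}
	\norm{u^*}_*\leq\frac2\delta\norm{G*f}_*\leq\frac{2}{\lambda\delta}\left(1+\frac{2K}{\delta}\right)\norm{f}_{\calB^s}.
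\end{equation}
Finally, $u^*=G*((\lambda-V)u^*+f)$. Lemma~\ref{lem:kernel} and \eqref{eq:shift} show that $u^*\in\calB^{s+2}$ and $\norm{u^*}_{\calB^{s+2}}\leq2\lambda\norm{u^*}_{*}+\norm{f}_{\calB^s}$. This is \eqref{eq:estimate} with
\begin{equation}\label{eq:C}
	C=1+\frac4\delta\left(1+\frac{2K}{\delta}\right).
\end{equation}
Uniqueness in $\calB^{s+2}$ follows from uniqueness in the larger space $\calB^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iteration}]
Since $u_n=\calT u_{n-1}+G*f$ and $u_0=0$, we have $u^*-u_n=\calT^nu^*$. Lemma~\ref{lem:kernel}, \eqref{eq:shift}, and \eqref{eq:contraction} give
\begin{equation*}
	\norm{\calT^nu^*}_{\calB^{s+2}}\leq2\lambda\norm{\calT^{n-1}u^*}_{\calB^s}\leq2\lambda\left(1-\frac\delta2\right)^{n-1}\norm{u^*}_*,
\end{equation*}
and \eqref{eq:ustar} completes the proof.
\end{proof}

\begin{remark}
Assumption~\ref{assump}~(i) was used only to show that $G*V$ is positive at every point. Both theorems therefore remain true for sign-changing potentials that satisfy Assumption~\ref{assump}~(ii) and $G*V>0$.
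\end{remark}

\begin{thebibliography}{99}

\bibitem{Barron93}
A.~R. Barron, \emph{Universal approximation bounds for superpositions of a sigmoidal function}, IEEE Trans. Inform. Theory \textbf{39} (1993), 930--945.

\bibitem{CHYZ}
Z.~Chen, L.~Huang, M.~Yang, and S.~Zhou, \emph{Regularity of second-order elliptic PDEs in spectral Barron spaces}, arXiv:2602.19381 (2026).

\bibitem{CLLZ}
Z.~Chen, J.~Lu, Y.~Lu, and S.~Zhou, \emph{A regularity theory for static Schr\"odinger equations on $\mathbb{R}^d$ in spectral Barron spaces}, SIAM J. Math. Anal. \textbf{55} (2023), 557--570. Theorem numbers refer to arXiv:2201.10072.

\bibitem{CLT}
M.~Choulli, S.~Lu, and H.~Takase, \emph{Functional analysis and partial differential equations in spectral Barron spaces}, arXiv:2507.06778 (2025).

\bibitem{DF}
W.~Doeblin and R.~Fortet, \emph{Sur des cha\^ines \`a liaisons compl\`etes}, Bull. Soc. Math. France \textbf{65} (1937), 132--148.

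\bibitem{FL}
Y.~Feng and J.~Lu, \emph{Solution theory of Hamilton-Jacobi-Bellman equations in spectral Barron spaces}, arXiv:2503.18656 (2025).

\bibitem{HM}
M.~Hairer and J.~C. Mattingly, \emph{Yet another look at Harris' ergodic theorem for Markov chains}, Seminar on Stochastic Analysis, Random Fields and Applications VI, Progr. Probab. \textbf{63}, Birkh\"auser, 2011, 109--117.

\bibitem{LY}
A.~Lasota and J.~A. Yorke, \emph{On the existence of invariant measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc. \textbf{186} (1973), 481--488.

\bibitem{LLW}
Y.~Lu, J.~Lu, and M.~Wang, \emph{A priori generalization analysis of the deep Ritz method for solving high dimensional elliptic partial differential equations}, Conference on Learning Theory, PMLR, 2021, 3196--3241.

\bibitem{MY}
P.~Ming and H.~Yu, \emph{Barron regularity of many particle Schr\"odinger eigenfunctions}, arXiv:2508.17722 (2025).

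\bibitem{Sattinger}
D.~H. Sattinger, \emph{Monotone methods in nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. \textbf{21} (1972), 979--1000.

\bibitem{Yserentant}
H.~Yserentant, \emph{The regularity of electronic wave functions in Barron spaces}, arXiv:2502.17950 (2025).

\end{thebibliography}

\end{document}
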